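\documentclass[12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Words}{\mathcal W}
\newcommand{\T}{\mathbb T}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title[Reconstruction from subgroup lattices]{Reconstruction of separably categorical structures from subgroup lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the reconstruction theorem of Ben Yaacov and Ka\"ichouh. A non-compact separably categorical structure is determined, up to bi-interpretability, by the lattice of closed subgroups of its automorphism group, provided that no non-trivial compact abelian normal subgroup lies in all the open subgroups. The proviso always holds for classical structures, and it cannot be dropped for metric ones.
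\end{abstract}

\maketitle

\section*{Introduction}

A categorical structure can be recovered from its automorphism group, and one may ask how much of the group is needed for this. The whole topological group is enough. For classical structures, this is a theorem of Coquand, published by Ahlbrandt and Ziegler (\cite{AZ}). Ben Yaacov and Ka\"ichouh (\cite{BK}) proved the metric version: the topological group $\Aut(M)$ is a complete invariant of a separably categorical structure $M$ up to bi-interpretability. The abstract group is not enough, even for classical structures, by an example of Evans and Hewitt (\cite{EH}).

Later work has enlarged the class of structures. Ben Yaacov (\cite{BY1,BY2}) treats arbitrary countable theories by means of topological groupoids, and Ben Yaacov and Tsankov (\cite{BT2}) show that the topological group still suffices for locally $\aleph_0$-categorical structures. These invariants carry both a multiplication and a topology. The coarse groups of Nies, Schlicht and Tent (\cite{NST}) are countable, but they too record the multiplication, on open cosets.

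In this paper, we forget both the multiplication and the topology. We keep only the set $L(G)$ of closed subgroups of $G = \Aut(M)$, as an abstract set ordered by inclusion. The closed subgroups of $G$ are the automorphism groups of the expansions of $M$ (name the distances to orbit closures, as in \cite{Mel}). Thus $L(G)$ only says how the expansions of $M$ compare with one another.

Let $M$ and $N$ be separably categorical, with $M$ non-compact, and assume that their lattices are isomorphic. We prove that $\Aut(M)$ and $\Aut(N)$ are isomorphic as abstract groups, and as topological groups modulo a compact abelian normal subgroup which lies in every open subgroup (theorem \ref{groups}). When $\Aut(M)$ has no such subgroup other than the trivial one, $M$ and $N$ are therefore bi-interpretable (theorem \ref{reconstruction}). In particular, every infinite classical $\aleph_0$-categorical structure is determined by its lattice, including those of Evans and Hewitt. Example \ref{circle} shows that neither restriction can be dropped.

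The problem of recovering a discrete group from its subgroup lattice goes back to Baer (see \cite{Sch}), and our starting point is Sadovskii's solution for free groups (\cite{Sad}). It provides a group isomorphism on each discrete free subgroup, and we glue these together. Most of the work consists in building enough discrete free subgroups, with prescribed overlaps, in an arbitrary non-compact Roelcke precompact group. The natural tool would be the metric Neumann lemma of Conant and Hanson (\cite{CH}). However, each use of it costs a constant factor, and we have infinitely many steps to perform. Sections 1 and 2 set up a construction with no such loss. The reconstruction takes place in section 3, where the theorem of \cite{BK} provides the last step.

\section{Non-algebraicity}

In this section, we measure how far a tuple is from being algebraic, and we show that this quantity can be preserved when the base is enlarged.

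\begin{notation}
Throughout, $G$ is a non-compact Polish group which is Roelcke precompact: for every neighbourhood $U$ of the identity, $G = UFU$ for some finite set $F$. These are the automorphism groups of non-compact separably categorical structures (\cite{BT1}). From now on, a \textbf{neighbourhood} is a symmetric open neighbourhood of the identity.

We fix a bounded compatible left-invariant metric $d$ on $G$ and write $B(r)$ for the open ball of radius $r$ around $1$. A \textbf{tuple} is an element of some $G^k$ with $k \geqslant 1$. We give $G^k$ the maximum metric, and $G$ acts on it by left multiplication. This action is approximately oligomorphic (\cite[theorem 2.4]{BT1}): for every $\eta > 0$, some finite union of orbits is $\eta$-dense in $G^k$.
\end{notation}

\begin{df}
A set $S \subseteq G^k$ is \textbf{$\delta$-thin} if $\min_j d(x_j,y_j) \leqslant \delta$ for all $x,y \in S$. Let $\alpha(S)$ be the infimum of those $\delta$ for which $S$ is a finite union of $\delta$-thin sets. A tuple $x$ is \textbf{$\delta$-loose} for a neighbourhood $U$ if $\alpha(Ux) > \delta$.
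\end{df}

For $k = 1$, this is Kuratowski's measure of non-compactness.

\begin{lem}\label{alpha}
\begin{enumerate}[(a)]
\item The function $\alpha$ is monotone and $G$-invariant, and $\alpha(S \cup T) = \max(\alpha(S),\alpha(T))$. If every point of $S$ is within $\eta$ of a point of $T$, then $\alpha(S) \leqslant \alpha(T) + 2\eta$.
\item If $\alpha(S) > \delta$, then for every $n$, some finite subset of $S$ is not a union of $n$ $\delta$-thin sets.
\item For every neighbourhood $U$, there is $\delta > 0$ such that $1$ is $\delta$-loose for $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) is clear, and (b) is the compactness theorem for graph colourings. If (c) failed, $U$ would be totally bounded. Then $G = UFU$ would be totally bounded too, hence compact.
\end{proof}

Thus looseness is an open condition on the tuple. It passes to each coordinate and to larger neighbourhoods. Moreover, $gx$ is $\delta$-loose for $U$ if and only if $x$ is $\delta$-loose for $g^{-1}Ug$.

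The next proposition is akin to \cite[lemma 3.11]{Ros}. What matters to us is that the same $\delta$ appears in its hypothesis and in its conclusion.

\begin{prop}\label{loose}
Let $W$ be a neighbourhood and let $Y$ be the set of $k$-tuples which are not $\delta$-loose for $W$. Then $\alpha(Y) \leqslant \delta$. In particular, every set $S$ with $\alpha(S) > \delta$ contains a tuple which is $\delta$-loose for $W$.
\end{prop}

\begin{proof}
Choose a neighbourhood $V$ with $V^2 \subseteq W$, and $\eta > 0$ with $B(\eta) \subseteq V$. There is a finite set $F \subseteq G^k$ such that the orbits of the tuples $(1,f)$, for $f \in F$, are $\eta$-dense in $G^{k+1}$. By approximating $(1,y)$, we see that every $y \in G^k$ is within $\eta$ of a point of $VF$.

For each $f \in F$, choose if possible $y_f \in Y$ within $\eta$ of a point of $Vf$. Then every point of $Y$ is within $2\eta$ of a point of some $Wy_f$. Hence $\alpha(Y) \leqslant \delta + 4\eta$, and $\eta$ is arbitrarily small.
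\end{proof}

Call a family of elements of a topological group \textbf{Schottky} if it is a free basis of a discrete subgroup. Given a set $I$ of variables, a \textbf{letter} is a symbol $\ell = i^{\pm 1}$ with $i \in I$. For $w \in G^I$, we write $w_\ell = w_i^{\pm 1}$, and $s(w)$ for the value of a word $s$ at $w$. All our Schottky families come from the following criterion.

\begin{lem}\label{marks}
Let $\Words$ be a set of reduced words, closed under deleting the first letter. Let $\delta > 0$, and put $\eps_s = 2^{-|s|-4}\delta$. Let $w \in G^I$ and let $(y_s)_{s \in \Words}$ be elements of $G$ such that $y_\emptyset = 1$ and, whenever $\ell s \in \Words$,
\begin{itemize}
\item $d(w_\ell y_s, y_{\ell s}) \leqslant \eps_s$, and
\item $y_{\ell s}$ is $\delta$-loose for $B(\delta/8)$.
\end{itemize}
Then $d(s(w),1) \geqslant \delta/4$ for every non-empty $s \in \Words$.
\end{lem}

\begin{proof}
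Summing the errors gives $d(s(w),y_s) \leqslant \delta/8$. The diameter of $B(\delta/8)y_s$ is greater than $\delta$ and at most $2d(y_s,1) + \delta/4$, so $d(y_s,1) \geqslant 3\delta/8$.
\end{proof}

\section{Discrete free subgroups}

We build elements of $G$ by successive approximations. At each stage, some tuples are waiting for their images to be chosen, and they must remain loose until their turn comes.

\subsection{Queues}

\begin{df}
An \textbf{item} is a triple $(x,\delta,\eps)$, where $x$ is a tuple and $\delta,\eps > 0$. A finite list of items $(x_j,\delta_j,\eps_j)_{1 \leqslant j \leqslant k}$ is \textbf{spread from $U$ to $U'$} if there are tuples $x'_j$ and neighbourhoods $U_1,\dots,U_{k+1}$, with $U_1 \subseteq U$ and $U' \subseteq U_{k+1}$, such that for all $j \leqslant k$,
$$U_{j+1}^4 \subseteq U_j, \qquad \alpha(U_j x'_j) > \delta_j, \qquad \sup_{u \in U_{j+1}^4} d(ux'_j,x_j) < \eps_j.$$
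It is \textbf{spread from $U$} if this holds for some neighbourhood $U'$.
\end{df}

This property passes to sublists and to smaller $U'$. A list spread from $U$ to $U'$, followed by a list spread from $U'$ to $U''$, is spread from $U$ to $U''$. A single item $(x,\delta,\eps)$ is spread from $U$ whenever $x$ is $\delta$-loose for $U$.

\begin{df}
A \textbf{state} is a triple $(O,Q^+,Q^-)$, where $O$ is an open subset of $G$ and $Q^+$, $Q^-$ are finite lists of items, called \textbf{queues}. A neighbourhood $U$ is a \textbf{margin} of the state if there are $w \in G$ and neighbourhoods $U^+$ and $U^-$ such that $(U^-)^2 w (U^+)^2 \subseteq O$ and $Q^\pm$ is spread from $U^\pm$ to $U$.
\end{df}

The element under construction is to lie in the closure of $O$. The tuples in $Q^+$ are waiting for their images and those in $Q^-$ for their preimages. A non-empty open set with empty queues has a margin. If $U$ is a margin and we append to both queues lists which are spread from $U$, the new state still has a margin. The next lemma allows us to \textbf{serve} the first item of a queue.

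\begin{lem}\label{serve}
Let $(O,Q^+,Q^-)$ be a state with margin $U$, where $Q^+$ consists of $(x,\delta,\eps)$ followed by a list $R$. For every neighbourhood $W$, there is a tuple $y$, which is $\delta$-loose for $W$, with the following property. If $O' = \{ g \in O : d(gx,y) < \eps \}$ and $R'$ is $R$ followed by any list spread from $U$, then $(O',R',Q^-)$ has a margin.
\end{lem}

By passing to $(O^{-1},Q^-,Q^+)$, we can serve $Q^-$ in the same way, with the condition $d(g^{-1}x,y) < \eps$.

\begin{proof}
Write $Q^- = (c_j,\delta_j,\eps_j)_{1 \leqslant j \leqslant l}$. Let $U_j$ and $x'_j$ witness that $Q^+$ is spread, and let $V_j$ and $c'_j$ do so for $Q^-$, with $V_1^2 w U_1^2 \subseteq O$.

Let $Y$ be the set of tuples of the length of $x$ which are not $\delta$-loose for $W$, and choose $\delta'$ with $\delta < \delta' < \alpha(U_1x'_1)$. By proposition \ref{loose}, $Y$ is a union of finitely many $\delta'$-thin sets. By lemma \ref{alpha}(b), there is a finite set $F \subseteq U_1$ such that no left translate of $Fx'_1$ is contained in $Y$. Choose a neighbourhood $S_1$ with $b^{-1}S_1b \subseteq U_2$ for all $b \in F$.

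We first prepare $Q^-$ for every possible choice of $b \in F$. Put
$$\eta_j = \eps_j - \sup_{v \in V_{j+1}^4} d(vc'_j,c_j) > 0.$$
For $j = 1,\dots,l$ in turn, use proposition \ref{loose} to choose $a_j \in V_j$ such that $p_j = w^{-1}a_1 \cdots a_j c'_j$ is $\delta_j$-loose for $S_j$. Then choose $S_{j+1}$ with $S_{j+1}^4 \subseteq S_j$ and $\sup_{s \in S_{j+1}^4} d(sp_j,p_j) < \eta_j$. Note that $a_j \cdots a_l \in V_j^2$. Put $h = (a_1 \cdots a_l)^{-1}w$. Then
$$hp_j = (a_{j+1} \cdots a_l)^{-1}c'_j \in V_{j+1}^2 c'_j,$$
so $d(hp_j,c_j) \leqslant \eps_j - \eta_j$. Hence the tuples $hp_j$ and the neighbourhoods $V'_j = hS_jh^{-1}$ witness that $Q^-$ is spread from $V'_1$.

Now choose $b \in F$ such that $y = hbx'_1$ is not in $Y$. We have
$$(V'_1)^2 \, hb \, U_2^2 = hS_1^2bU_2^2 \subseteq hbU_2^4 \subseteq V_1^2wU_1^2 \subseteq O.$$
If $u \in U_2^4$, then $d(hbux,y) = d(x,u^{-1}x'_1) < \eps$, so in fact $hbU_2^4 \subseteq O'$. Finally, $R$ is spread from $U_2$ to $U$, so $R'$ is spread from $U_2$.
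\end{proof}

\subsection{A game}

We shall run several constructions at once, and a game is a convenient way to combine them. Fix a finite set $I$ of variables. A \textbf{request} is a letter together with an item. There are two players, Server and Client, and a scheduler. Each round goes as follows.
\begin{enumerate}[(1)]
\item Server names a neighbourhood $U$.
\item The scheduler declares the round \textbf{idle} or, if some request is pending, possibly \textbf{active}. In an active round, the oldest pending request $(\ell;x,\delta,\eps)$ is answered: Client demands a neighbourhood $W$, and Server answers with a tuple $y$, of the length of $x$, which is $\delta$-loose for $W$.
\item Client files a list of new requests $(\ell';x',\delta',\eps')$, where each $x'$ is $\delta'$-loose for $U$. He files at most one for each letter, and none for $\ell^{-1}$ if a request for $\ell$ was answered in this round.
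\end{enumerate}
The scheduler must make infinitely many rounds idle and must have every request answered. An element $w$ of $G^I$ \textbf{fits} the play if $d(w_\ell x,y) \leqslant \eps$ for every request $(\ell;x,\delta,\eps)$ with answer $y$. Strategies are required to work against every behaviour of the scheduler.

\begin{df}
A set $P \subseteq G^I$ is \textbf{large} if Client has a strategy ensuring that every $w$ which fits the play is in $P$. It is \textbf{positive} if Server has a strategy ensuring that some $w \in P$ fits the play.
\end{df}

\begin{lem}\label{calculus}
Every large set meets every positive set. Countable intersections of large sets are large, and finite products of positive sets are positive. Both notions are invariant under the translations $(w_i) \mapsto (g_iw_i)$.
\end{lem}

\begin{proof}
For the first claim, play the two strategies against each other.

For intersections, Client shares out the idle rounds among his strategies, infinitely many to each. He gives each active round to the strategy that filed the request. For products, Server runs all his strategies in every round and names the intersection of their neighbourhoods. An active round counts as idle for all of them but the one concerned. In both cases, each strategy sees a legal play.

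A translation multiplies by $g_i$ the tuples in the requests for $i^{-1}$ and in the answers for $i$. Strategies are transferred by intersecting the named and demanded neighbourhoods with their conjugates by the $g_i^{\pm 1}$.
\end{proof}

\begin{prop}\label{basic}
Every non-empty open subset of $G^I$ is positive. The set of Schottky families is large.
\end{prop}

\begin{proof}
Server keeps a state with a margin for each variable, and thus a queue for each letter. He starts with empty queues, and with open sets whose product has its closure in the given open set. The items that come from requests are called \textbf{external}, and the others \textbf{internal}.

Before round $t$, he performs the following \textbf{maintenance}. First, he appends to each queue an internal item $(1,\delta,2^{-t})$, with $\delta$ so small that $1$ is $\delta$-loose for a margin. Then he serves those internal items which, at this moment, have no external item ahead of them in their queue. After this, every queue which contains an external item starts with one.

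He then names a common margin $U$ of the states. If the round is active, he answers by serving the corresponding item. Finally he appends the new requests to their queues. By lemma \ref{serve} and rule (3), the states still have margins.

Every item is eventually served. Hence, for each variable, the diameters of $O$ and of $O^{-1}$ tend to $0$. Since a Polish group is complete for its two-sided uniformity, the closures of the successive sets $O$ have a common point. These points fit the play.

For the second claim, Client chooses $\delta$ such that $y_\emptyset = 1$ is $\delta$-loose for the first neighbourhood named. He files $(\ell;1,\delta,\eps_\emptyset)$ for every letter $\ell$. When $(\ell;y_s,\delta,\eps_s)$ is answered, in a round where $U$ was named, he demands $U \cap B(\delta/8)$ and calls the answer $y_{\ell s}$. He then files $(\ell';y_{\ell s},\delta,\eps_{\ell s})$ for every $\ell' \neq \ell^{-1}$. Lemma \ref{marks} applies to any $w$ that fits the play.
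\end{proof}

\subsection{Extendable pairs}

We will need to compare free subgroups that were built independently of one another. We therefore single out pairs to which further generators can be attached afterwards.

\begin{df}
For $x = (x_1,x_2) \in G^2$, let $P(x)$ be the set of those $v \in G^2$ for which there is $u \in G^2$ such that the three quadruples
$$(x,u), \qquad (u,v), \qquad (x_1u,x_1v)$$
are Schottky. The pair $x$ is \textbf{extendable} if $P(x)$ is positive. An element of $G$ is \textbf{good} if it is the first entry of an extendable pair.
\end{df}

Positive sets are non-empty, so extendable pairs are Schottky.

\begin{prop}\label{extendable}
The set of extendable pairs is large.
\end{prop}

\begin{proof}
Let $\Words$ be the set of reduced words in the variables $x_1,x_2,u_1,u_2,v_1,v_2$ in which no $v$-letter is immediately followed by two $x$-letters. In the free group on these variables, each of the three quadruples is a free basis of a subgroup contained in $\Words$. So it is enough to obtain the hypotheses of lemma \ref{marks} for $\Words$.

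Client plays the \emph{outer} game, in the variables $x_1,x_2$. While doing so, he builds a strategy for Server in the \emph{inner} game, in the variables $v_1,v_2$. The inner Server may replace each demand by a smaller one from a countable basis. He may also replace each request by a stronger one, with rational constants and with coordinates in a countable dense set. We may thus assume that there are only countably many inner \textbf{positions}, a position being the list of the moves of the inner Client and scheduler in finitely many rounds.

Client treats the positions one after another, each after its predecessor, skipping those which turn out to be illegal. Each treatment lasts finitely many outer rounds. It attaches to the position four states, one for each of $u_1,u_2,v_1,v_2$.

\emph{Marks.} A \textbf{mark} is a pair $(s,y) \in \Words \times G$, owned by a position. It is \textbf{visible} from its owner and from all extensions of its owner. To \textbf{post} it is to hand the item $(y,\delta,\eps_s)$ to every letter $\ell$ with $\ell s \in \Words$. For an $x$-letter, the item is filed as an outer request. For any other letter, it is appended to the queue as an internal item. When this item is answered or served, with result $y'$, the mark $(\ell s,y')$ is created. If it comes from an outer answer, its owner is that of $(s,y)$. Otherwise, its owner is the position being treated.

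In the first round, Client chooses $\delta$ such that $1$ is $\delta$-loose for the neighbourhood named, and creates the mark $(\emptyset,1)$, owned by the empty position. In each later round $t$, at most one mark is created. Client keeps a decreasing sequence of neighbourhoods $W_t \subseteq B(\delta/8)$. He requires the mark of round $t$ to be $\delta$-loose both for $W_t$ and for the neighbourhood named by the outer Server. He posts it to the $x$-letters at once, as rule (3) allows. He then chooses $W_{t+1}$ so that the item of this mark is spread from $W_t$ to $W_{t+1}$. He is free to shrink $W_{t+1}$ further.

\emph{Treatments.} When the treatment of a position $p$ ends, the following will hold.
\begin{enumerate}[(i)]
\item The states of $p$ have a common margin $U_p$, which contains all later $W_t$. Every queue which contains an external item starts with one.
\item All marks visible from $p$ and created so far have been posted.
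\item The word of any mark visible from $p$ and created later begins with two $x$-letters. Such a mark is not to be posted to the $v$-letters.
\end{enumerate}
At position $p$, the inner Server names $U_p$ and plays the next round as in the proof of proposition \ref{basic}. For each immediate successor $q$ of $p$, this gives new states for $v_1$ and $v_2$, which have margins.

The treatment of $q$ starts from these two states and from the states of $p$ for $u_1$ and $u_2$. Client first posts to the $u$-letters, in order of creation, the marks visible from $p$ that were created since $p$ was treated. Their items form a list spread from $U_p$, so the states still have margins. From now until the end of the treatment, he keeps $W_t$ inside a common margin of the four current states, and he posts every new mark visible from $q$ at once.

Next, he performs the maintenance from the proof of proposition \ref{basic}, with the length of $q$ as the round number. He serves one item in each idle outer round. Lemma \ref{serve} lets him make the resulting mark as loose as required and post it, since it is not posted to the inverse of the letter just served. The auxiliary items added by the maintenance create no marks. Lastly, he waits until the outer requests filed in these idle rounds have been answered. Any later mark visible from $q$ then comes from two successive outer answers, which gives (iii).

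The empty position is treated likewise. Client starts from four states $(G,\emptyset,\emptyset)$, posts $(\emptyset,1)$, and waits until the resulting outer requests have been answered.

\emph{Conclusion.} Let $x$ fit the outer play, and consider an inner play that follows the strategy just built. Along its positions, every item is eventually served. The states therefore converge to pairs $u$ and $v$, and $v$ fits the inner play. Every word $s \in \Words$ has exactly one mark $(s,y_s)$ visible from these positions, and the $y_s$ satisfy the hypotheses of lemma \ref{marks} for $(x,u,v)$. Hence $v \in P(x)$, and $P(x)$ is positive.
\end{proof}

Lemma \ref{calculus} and proposition \ref{basic} now provide many good elements.

\begin{cor}\label{supply}
For every finite set $F \subseteq G$ containing $1$ and every non-empty open set $O$, there are $x_1,x_2 \in O$ such that $(gx_1,g'x_2)$ and $(gx_2,g'x_1)$ are extendable for all $g,g' \in F$. In particular, every open subgroup of $G$ is generated by good elements.
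\end{cor}

\begin{rmq}\label{compactnormal}
Let $K$ be a compact normal subgroup of $G$. It meets every discrete torsion-free subgroup trivially, and the quotient map $G \to G/K$ is closed. So a family is Schottky if and only if its image in $G/K$ is. Consequently, if $a$ is good, then so is every element of $Ka$.
\end{rmq}

\section{Reconstruction from the lattice}

The lattice $L(G)$ is complete: meets are intersections, and joins are closures of generated subgroups. An isomorphism of such lattices preserves all meets and joins.

\subsection{Free groups}

We use the following theorem of Sadovskii (\cite{Sad}; see also \cite[section 7.1]{Sch}).

\begin{fact}\label{sadovskii}
Every isomorphism from the subgroup lattice of a non-abelian free group onto the subgroup lattice of a group is induced by a unique group isomorphism.
\end{fact}

To apply it, we need to know that the image of a discrete free group is discrete.

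\begin{lem}\label{dichotomy}
Let $F$ be a discrete free group of finite rank at least $2$, let $K$ be a Polish group, and let $\Psi : L(F) \to L(K)$ be an isomorphism. Then $K$ is discrete or abelian.
\end{lem}

\begin{proof}
The group $K$ acts on $L(K)$ by conjugation, hence on $L(F)$. By fact \ref{sadovskii}, this gives a homomorphism $\theta : K \to \Aut(F)$. Its kernel $K_0$ consists of the elements that normalize every closed subgroup. It is closed and has countable index, so it is open. Assume that $K$ is not discrete, so that $K_0 \neq 1$. Let $1 \neq c \in F$ and $C = \Psi\gen{c}$. We show that $C \leqslant K_0$.

Suppose first that $C \cap K_0 = 1$. These two groups normalize each other, so they commute. Choose $c_0 \neq 1$ with $A = \Psi\gen{c_0} \leqslant K_0$. The group $AC$ meets the open subgroup $K_0$ in $A$, so it is closed and equals $\Psi\gen{c_0,c}$. Every subgroup of $AC$ which properly contains $A$ meets $C$ non-trivially. But $\gen{c_0} \cap \gen{c} = 1$, so $c_0$ and $c$ are a free basis of $\gen{c_0,c}$, and $\gen{c_0,cc_0c^{-1}}$ meets $\gen{c}$ trivially. This is a contradiction.

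Hence $C \cap K_0 = \Psi\gen{c^n}$ for some $n \geqslant 1$. The discrete group $C/(C \cap K_0)$ has finitely many subgroups, so it is finite. Thus every $a \in \theta(C)$ has finite order. It also preserves every subgroup of $F$ containing $c$.

Let $x \in F$ not commute with $c$. Then $a(c) = c^{\pm 1}$, and $(c,a(x))$ is a basis of $\gen{c,x}$. By Nielsen's description of bases, $a(x) = c^ix^{\pm 1}c^j$, and $a(x)^2 \in \gen{c,x^2}$ forces $j = -i$. For the same reason, $a(xcx^2)$ is conjugate to $(xcx^2)^{\pm 1}$ by a power of $c$. Comparing reduced words, we get $a(c) = c$ and $a(x) = c^ixc^{-i}$. Since $a$ has finite order, $i = 0$. Such elements $x$ generate $F$, so $a$ is the identity.

It follows that $K = K_0$, so all closed subgroups of $K$ are normal. If $x$ does not commute with $c$, then $\Psi\gen{x}$ and $\Psi\gen{c}$ meet trivially and therefore commute. Hence every $\Psi\gen{c}$ is central, and $K$ is abelian.
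\end{proof}

\subsection{From lattice isomorphisms to group homomorphisms}

We now fix a non-abelian Polish group $H$ and an isomorphism $\Phi : L(G) \to L(H)$.

Let $t$ be a Schottky tuple of length at least $2$. All subgroups of $\gen{t}$ are discrete, hence closed. Call $t$ \textbf{tame} if $\Phi\gen{t}$ is discrete. In that case, fact \ref{sadovskii} gives a unique isomorphism $\varphi_t : \gen{t} \to \Phi\gen{t}$ that induces $\Phi$. Otherwise, $\Phi\gen{t}$ is abelian. Suppose that $\gen{t}$ and $\gen{t'}$ contain a common free group of rank $2$. Then $t$ is tame if and only if $t'$ is, and in that case $\varphi_t$ and $\varphi_{t'}$ agree on the common subgroup.

\begin{lem}\label{gluing}
Every extendable pair is tame. Let $x^1,\dots,x^r$ be extendable pairs with first entries $a_1,\dots,a_r$, and let $e_j = \pm 1$. If $a_r^{e_r} \cdots a_1^{e_1} = 1$, then $\varphi_{x^r}(a_r)^{e_r} \cdots \varphi_{x^1}(a_1)^{e_1} = 1$.
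\end{lem}

\begin{proof}
Consider any $r \geqslant 2$ extendable pairs and any signs. Put $p_0 = 1$ and $p_j = a_j^{e_j}p_{j-1}$. Let $q_j = p_{j-1}$ if $e_j = 1$ and $q_j = p_j$ otherwise, so that $\{p_{j-1},p_j\} = \{q_j,a_jq_j\}$. The set $\prod_j q_j^{-1}P(x^j) \subseteq G^{2r}$ is positive. By lemma \ref{calculus} and proposition \ref{basic}, it contains a tuple $z = (z^1,\dots,z^r)$ such that all the $p_jz$ are Schottky.

Fix $j$, put $v = q_jz^j$, and let $u$ witness that $v \in P(x^j)$. In the sequence
$$x^j, \quad (x^j,u), \quad (u,v), \quad q_jz, \quad z,$$
consecutive tuples generate groups that share a free group of rank $2$. For the last step, use the quotients $z_1^{-1}z_i$ of coordinates of $z$. So $x^j$ is tame if and only if $z$ is. Thus either all extendable pairs are tame or none is.

Suppose that none is. Given $g,g' \in G$, apply corollary \ref{supply} to $\{1,g,g'\}$. The groups $\Phi\gen{x_1}$ and $\Phi\gen{gx_1}$ commute with $\Phi\gen{x_2}$ and $\Phi\gen{g'x_2}$. Taking joins, $\Phi(\overline{\gen{g}})$ commutes with $\Phi(\overline{\gen{g'}})$. As $g$ and $g'$ are arbitrary, $H$ is abelian, a contradiction.

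We turn to the relation. If $t$ and $gt$ are tame and of length at least $3$, then $\varphi_t$ and $\varphi_{gt}$ agree on the elements $t_1^{-1}t_i$. Hence
$$\kappa(g,t) = \varphi_{gt}(gt_i)\,\varphi_t(t_i)^{-1}$$
does not depend on $i$. We compute $\kappa(a_j,(u,v))$ in two ways. The pairs $u$ and $a_ju$ both lie in $\gen{x^j,u}$, so evaluation at $u_1$ gives $\varphi_{x^j}(a_j)$. Evaluation at $v_1$ gives $\kappa(a_j,q_jz)$. Writing $h_j = \varphi_{p_jz}(p_jz_1)$, we obtain $\varphi_{x^j}(a_j)^{e_j} = h_jh_{j-1}^{-1}$. If $p_r = 1$, the product is $h_rh_0^{-1} = 1$.
\end{proof}

\begin{prop}\label{rho}
There is an injective homomorphism $\rho : G \to H$, with dense image, such that $\Phi\gen{a} = \gen{\rho(a)}$ for every good element $a$. Consequently, for every set $S$ of good elements,
\begin{equation}\label{join}
\Phi\bigl(\overline{\gen{S}}\bigr) = \overline{\rho(\gen{S})}.
\end{equation}
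\end{prop}

\begin{proof}
Good elements generate $G$. So lemma \ref{gluing} gives a homomorphism $\rho$ with $\rho(x_1) = \varphi_x(x_1)$ for every extendable pair $x$. Taking joins yields \eqref{join}, and in particular the density of the image.

Suppose that $\rho(g) = 1$, and apply corollary \ref{supply} to $\{1,g\}$. Then $\Phi\gen{gx_i} = \Phi\gen{x_i}$ for $i = 1,2$, so $g \in \gen{x_1} \cap \gen{x_2} = 1$.
\end{proof}

\subsection{Recovering the topology}

Fix a basis $(V_n)$ of neighbourhoods in $H$ with $V_{n+1}^3 \subseteq V_n$, and put $A_n = \rho^{-1}(V_n)$. If the sets $A_n$ stayed far from compact, we could build a discrete subgroup of $G$ whose generators converge in $H$. This is how we prove the next proposition.

\begin{prop}\label{small}
We have $\alpha(A_n) \to 0$.
\end{prop}

\begin{proof}
Suppose that $\alpha(A_n) > 12\delta$ for all $n$, where $\delta > 0$.

\emph{Step 1: $\alpha(A_ny) > \delta$ for every $n$ and every tuple $y$.} We adapt the proof of \cite[lemma 3.1]{CH}. For $p \in G$, the set $A_np$ contains $pA_m$ for large $m$, so $\alpha(A_np) > 12\delta$. We claim that for all finite $P,Q \subseteq G$ and all $n$, some $g \in A_n$ satisfies $d(gp,Q) > 2\delta$ for every $p \in P$.

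We argue by induction on $|P|$. Let $p \in P$ and $P' = P \setminus \{p\}$. Choose $a \in A_{n+1}$ with $d(ap,Q) > 6\delta$. For each $q \in Q$, choose if possible $g_q \in A_{n+1}$ with $d(g_qp,q) \leqslant 2\delta$. By induction, some $h \in A_{n+1}$ takes $P'$ farther than $2\delta$ from $Q \cup \bigcup_q g_qa^{-1}Q$. If $d(hp,Q) > 2\delta$, take $g = h$. Otherwise $d(hp,q) \leqslant 2\delta$ for some $q$. Then $g = ag_q^{-1}h$ works, because $d(gp,ap) \leqslant 4\delta$.

Using the claim repeatedly, we get infinitely many tuples in $A_ny$, any two of which are more than $2\delta$ apart in every coordinate.

\emph{Step 2: a non-meagre set.} Let $O_n$ be the largest open set in which $A_n$ is everywhere non-meagre. We check that $A_{n+1} \subseteq O_n$. Since $H$ is separable, countably many left translates of $A_{n+1}$ cover $G$. So $A_{n+1}$ is everywhere non-meagre in some non-empty open set $O$. Fix $a \in A_{n+1} \cap O$. For $b \in A_{n+1}$, we have $ba^{-1}A_{n+1} \subseteq A_n$, so $b \in ba^{-1}O \subseteq O_n$.

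Let $X = \prod_n (O_n \times O_n)$. The sequences $(g_n,h_n)_n \in X$ with $g_n,h_n \in A_n$ for all $n$ form a dense subspace of $X$. This subspace is a countable product of second countable Baire spaces, so it is Baire (\cite{Oxt}). Hence it is non-meagre in $X$.

\emph{Step 3: for comeagre many $(g_n,h_n)_n \in X$, there are $w \neq 1$ and an infinite set $S$ of indices such that the elements $x_n = g_nwh_n^{-1}$, for $n \in S$, are good and form a Schottky family.}

It suffices to give a winning strategy for the second player in the Banach--Mazur game on $X$, played with basic open boxes (\cite[8.33]{Kec}). At each turn, he adds to $S$ two new indices $n$ for which both sides of the box are still $O_n$. He then plays one round of the game of subsection 2.2 in the variables $x_n$, $n \in S$, taking all three roles. In doing so he shrinks finitely many sides, and the resulting box is his move.

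Let $C$ be the current side for a coordinate $g$ of $X$, and let $y$ be a tuple with $\alpha(Cy) > \delta'$. Given $W$ and $\eps$, proposition \ref{loose} provides $y' \in Cy$ which is $\delta'$-loose for $W$. We can then shrink $C$ so that $d(gy,y') < \eps$ for all $g \in C$. Call this \emph{evaluating $g$ at $y$}. Likewise, $g^{-1}$ can be evaluated at $y$ if $\alpha(C^{-1}y) > \delta'$.

Server keeps a single state, for $w$. He starts from an open set whose closure omits $1$, and he performs maintenance before each round. He names $U$ so small that each side $C$ with index in $S$ contains $cU \cup Uc$ for some $c$. Each of the corresponding coordinates, or its inverse, can then be evaluated at any tuple which is $\delta'$-loose for $U$.

He handles a request $(x_n;y,\delta',\eps)$ in three steps, each with tolerance $\eps/3$.
\begin{itemize}
\item When it is filed, he evaluates $h_n^{-1}$ at $y$, making the result $\delta'$-loose for a current margin, and appends the result to $Q^+$ as an external item.
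\item When it is to be answered, he serves this item, making the result $\delta'$-loose for $U$.
\item He then evaluates $g_n$ at that result so as to meet Client's demand.
\end{itemize}
Requests for $x_n^{-1}$ are handled in the same way with $g_n^{-1}$, $Q^-$ and $h_n$. By rule (3), no coordinate is used twice in one round, so all these evaluations are possible.

Client builds elements $y_s$ as in the proof of proposition \ref{basic}, with our fixed $\delta$ and with $y_\emptyset = 1$, but he handles them in tuples. When $n$ is added to $S$, before the round begins, he files the tuple of all the $y_s$ obtained so far for both $x_n$ and $x_n^{-1}$. This tuple need not be loose. Server can nevertheless evaluate $h_n^{-1}$ and $g_n^{-1}$ at it, by step 1 and because $A_{n+1} \subseteq O_n^{-1}$. When a request for $\ell$ on a tuple $(y_s)_s$ is answered, Client demands $U \cap B(\delta/8)$ and calls the answer $(y_{\ell s})_s$. He files it for all current letters other than $\ell^{-1}$. The tolerance of each request is the least $\eps_s$ among its coordinates.

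In addition, for each new pair of indices, Client starts a strategy that makes both elements good (proposition \ref{extendable} and lemma \ref{calculus}). The scheduler alternates idle and active rounds, and each of these strategies receives infinitely many idle rounds, as well as the rounds in which its own requests are answered.

The states converge to some $w \neq 1$. For any point in the intersection of the boxes, the elements $x_n = g_nwh_n^{-1}$ fit the play. So they are good, and lemma \ref{marks} shows that they form a Schottky family.

\emph{Conclusion.} By steps 2 and 3, there is such a family with $g_n,h_n \in A_n$ for all $n$. Then $\rho(x_n) \to \rho(w)$. So $\rho(w)$ belongs to $\Phi\gen{x_n : n \in S,\ n \geqslant m}$ for every $m$. The intersection of these groups is $\Phi(1) = 1$. This contradicts the injectivity of $\rho$.
\end{proof}

\subsection{Reconstruction}

We first state the result for groups.

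\begin{thm}\label{groups}
Let $G$ be a non-compact Roelcke precompact Polish group, let $H$ be a non-abelian Polish group, and let $\Phi : L(G) \to L(H)$ be an isomorphism. Then there are an isomorphism of abstract groups $\rho : G \to H$ and a compact abelian normal subgroup $Z$ of $G$, contained in every open subgroup, such that $\rho(Z) = \Phi(Z)$ and $\rho$ induces an isomorphism of topological groups
$$G/Z \longrightarrow H/\Phi(Z).$$
If $H$ is Roelcke precompact, then $\Phi(Z)$ is compact too.
\end{thm}

\begin{proof}
Let $\rho$ be given by proposition \ref{rho}, and let $E \leqslant G \times H$ be the closure of its graph. Put
$$Z = \{ g : (g,1) \in E \} = \bigcap_n \overline{A_n}, \qquad Z' = \{ h : (1,h) \in E \}.$$
By proposition \ref{small}, the closed subgroup $Z$ is totally bounded, hence compact. If $\rho(g_k)$ converges, the same proposition shows that $\{g_k\}$ and $\{g_k^{-1}\}$ are totally bounded, so a subsequence of $(g_k)$ converges. Since $\rho(G)$ is dense, $E$ projects onto $H$ as well as onto $G$. Thus $Z$ and $Z'$ are normal. By the open mapping theorem, $G/Z \cong E/(Z \times Z') \cong H/Z'$ as topological groups. Let $\pi : H \to G/Z$ be the resulting map, so that $\pi\rho(g) = gZ$.

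\emph{We have $Z' = \Phi(Z)$.} Let $z \in \Phi^{-1}(Z')$ and apply corollary \ref{supply} to $\{1,z\}$. Then $\rho(zx_i)$ lies in the join of $Z'$ and $\gen{\rho(x_i)}$. The group $Z\gen{x_i}$ is closed, so applying $\pi$ gives $z \in Z\gen{x_1} \cap Z\gen{x_2} = Z$. Hence $Z' \leqslant \Phi(Z)$.

Conversely, let $K$ be any compact normal subgroup containing $Z$. By remark \ref{compactnormal}, the closed group $K\gen{x_i}$ is generated by good elements. So \eqref{join} gives
$$\rho(K) \leqslant \Phi(K\gen{x_i}) \leqslant \pi^{-1}(K\gen{x_i}/Z).$$
Intersecting over $i = 1,2$, we get
\begin{equation}\label{sandwich}
\rho(K) \leqslant \Phi(K) \leqslant \pi^{-1}(K/Z).
\end{equation}
In particular, $\Phi(Z) \leqslant Z'$.

\emph{The map $\rho$ is onto.} Let $y \in Z'$ and let $a$ be good. The map $\pi$ sends $D = \gen{y\rho(a)}$ injectively onto a discrete group, so $D$ is closed. It meets $Z'$ trivially, and its join with $Z'$ is $\Phi(Z\gen{a})$. So $\Phi^{-1}(D)$ is a complement of $Z$ in $Z\gen{a}$, and thus equals $\gen{za}$ for some $z \in Z$. As $za$ is good, $y\rho(a) = \rho(za)^{\pm 1}$. Applying $\pi$ shows that the sign is $+$, so $y = \rho(z)$. Hence $\rho(Z) = Z'$ and $H = \rho(G)Z' = \rho(G)$. It follows that equality holds throughout \eqref{sandwich}.

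\emph{The group $Z$ lies in every open subgroup $V$.} Let $z \in Z$, and choose $g_k \to z$ with $\rho(g_k) \to 1$. Then $g_k^{-1}z \in V$ for large $k$, so $\rho(z) \in \overline{\rho(V)}$. By corollary \ref{supply} and \eqref{join}, the open subgroups $V$ and $\gen{V,z}$ have the same image under $\Phi$. Hence $z \in V$.

\emph{The group $Z$ is abelian.} Let $Z_1$ be the kernel of a finite-dimensional unitary representation of $Z$. It suffices to show that the compact Lie group $\Lambda = Z/Z_1$ is abelian. Distinct characters are at distance at least $1$ in $L^2(Z)$, so the normalizer of $Z_1$ in $G$ is open. The inner automorphisms of a compact Lie group form an open subgroup of its automorphism group. So the elements of this normalizer that act on $\Lambda$ by inner automorphisms form an open subgroup $V$ of $G$. Let $C$ be the kernel of the action of $V$ on $\Lambda$, so that $V = CZ$.

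Choose $x_1,x_2 \in V$ by corollary \ref{supply}. The groups $Z_1\gen{x_i}$ are closed and generated by good elements, so as above $\rho(Z_1) \leqslant \Phi(Z_1) \leqslant \rho(Z)$. If $z \in Z$ and $\rho(z) \in \Phi(Z_1)$, then $\Phi\gen{zx_1} \leqslant \Phi(Z_1\gen{x_1})$, whence $z \in Z_1$. Thus $\rho(Z_1) = \Phi(Z_1)$ is closed. The group $\rho(V) = \pi^{-1}(V/Z)$ is open, so
$$\rho(C) = \{ h \in \rho(V) : [h,Z'] \subseteq \rho(Z_1) \}$$
is closed too.

Now $V/C$ is the quotient of $\Lambda$ by its centre. It is connected, because $Z$ maps onto it and lies in every open subgroup. It is therefore a finite product of centre-free compact connected simple Lie groups. Each factor is a centralizer, and has a unique Polish group topology (\cite{GP}). So $V/C$ has a unique Polish group topology, and the isomorphism $V/C \to \rho(V)/\rho(C)$ is a homeomorphism. By the definition of $Z$, this forces $Z \leqslant C$. Hence $\Lambda$ is abelian.

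\emph{The last claim.} If $K'$ is a compact normal subgroup of $H$, then $\pi(K') = K/Z$ for some compact normal subgroup $K$ of $G$. By the equality in \eqref{sandwich}, $K' \leqslant \Phi(K)$, so $\Phi^{-1}(K')$ is compact. The group $H$ is non-compact, since it maps onto $G/Z$, and $G$ is non-abelian. If $H$ is Roelcke precompact, we may therefore exchange the roles of $G$ and $H$, and conclude that $\Phi(Z)$ is compact.
\end{proof}

\begin{thm}\label{reconstruction}
Let $M$ and $N$ be separably categorical metric structures, with $M$ non-compact. Assume that no non-trivial compact abelian normal subgroup of $\Aut(M)$ lies in all its open subgroups; this always holds when $M$ is classical. Then $M$ and $N$ are bi-interpretable if and only if the lattices $L(\Aut(M))$ and $L(\Aut(N))$ are isomorphic.
\end{thm}

\begin{proof}
By the main theorem of \cite{BK}, bi-interpretability of $M$ and $N$ is equivalent to topological isomorphism of $G = \Aut(M)$ and $H = \Aut(N)$.

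$\Rightarrow$] A topological isomorphism induces an isomorphism of lattices.

$\Leftarrow$] If $H$ were abelian, it would be compact, being Roelcke precompact, and $L(H)$ would be modular. But $G$ contains a discrete free group of rank $2$ by proposition \ref{basic}, and the subgroup lattice of that group is not modular. So theorem \ref{groups} applies. By assumption $Z$ is trivial, so $\rho$ is an isomorphism of topological groups.

Finally, when $M$ is classical, the stabilizers of points are open and have trivial intersection.
\end{proof}

\begin{rmq}
Since $\rho$ is always an isomorphism of abstract groups, the assumption on normal subgroups can be replaced by the assumption that $\Aut(M)$ has a unique Polish group topology. We have not determined whether $Z$ is always connected, nor whether $\rho(K) = \Phi(K)$ for every closed subgroup $K$.
\end{rmq}

\begin{ex}\label{circle}
Non-compactness is needed in theorem \ref{reconstruction}, since $\mathbb Z/2$ and $\mathbb Z/3$ have isomorphic lattices. We show that the other assumption is needed too, already for a central circle $\T$.

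Let $\zeta \in \T$ have order $5$. Let $E_\zeta$ be the compact group generated by a central copy of $\T$ and by two elements $a$, $b$ of order $5$ with $[a,b] = \zeta$. Put $A = \mathbb Z/11 \times \mathbb Z/31$ and $K_\zeta = A \rtimes E_\zeta$, where $\T$ acts trivially, $a$ acts by multiplication by $(3,1)$, and $b$ by $(1,2)$. The group $G_\zeta = S_\infty \times K_\zeta$ is Roelcke precompact and non-compact, so it is the automorphism group of a non-compact separably categorical structure $M_\zeta$.

The structures $M_\zeta$ and $M_{\zeta^2}$ are not bi-interpretable. Indeed, a topological isomorphism $G_\zeta \to G_{\zeta^2}$ would restrict to one between the largest compact normal subgroups $K_\zeta$ and $K_{\zeta^2}$. It would preserve $A$, which is the part of order prime to $5$ of the commutator subgroup $A \times \gen{\zeta}$. Since $\Aut(A)$ is abelian, it would fix $a$ and $b$ modulo $A\T$. So it would send $\zeta$ to $\zeta^2$, which no continuous automorphism of the identity component $\T$ does.

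On the other hand, some abstract automorphism of $\T$ sends $\zeta$ to $\zeta^2$. It extends to an isomorphism $f : G_\zeta \to G_{\zeta^2}$ that fixes $S_\infty$, $A$, $a$ and $b$, and that is a homeomorphism modulo $\T$. We check that $f(K)$ is closed for every closed subgroup $K$. This is clear if $\T \leqslant K$.

Otherwise, $\mu = K \cap \T$ is finite, say of order $m$. The character $(s,t) \mapsto t^m$ of $K \cap (S_\infty \times \T)$ factors through a closed subgroup of $S_\infty$. So its kernel $K_1 = K \cap (S_\infty \times \mu)$ is open in $K$. Moreover, $f(K_1)$ is closed, as $f$ is a homeomorphism on $S_\infty \times \mu$. If $k_n \in K$ and $f(k_n)$ converges, then $(k_n)$ converges in $K\T/\T \cong K/\mu$. So it eventually stays in one coset of $K_1$, and the limit of $f(k_n)$ is in $f(K)$.

The same argument applies to $f^{-1}$. Hence $L(G_\zeta)$ and $L(G_{\zeta^2})$ are isomorphic.
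\end{ex}

\end{document}
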